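\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage[UKenglish]{babel}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\BBB}{\mathcal{B}}
\newcommand{\LLL}{\mathcal{L}}
\newcommand{\PPP}{\mathcal{P}}
\newcommand{\QQQ}{\mathcal{Q}}
\newcommand{\RRR}{\mathcal{R}}
\newcommand{\In}{\mathrm{in}}
\newcommand{\Out}{\mathrm{out}}
\DeclareMathOperator{\Start}{start}
\DeclareMathOperator{\End}{end}

\begin{document}

\title{A Short Proof of the Directed Grid Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The directed grid theorem says that a digraph of sufficiently large
directed tree-width has a cylindrical grid of any prescribed order as a
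butterfly minor. It was conjectured by Reed and by Johnson, Robertson,
Seymour and Thomas, and proved by Kawarabayashi and Kreutzer. Later
proofs give much better bounds, but remain long.

We give a short proof which assumes only the theorems of Menger, Ramsey,
and Erd\H{o}s and Szekeres. The step that has required most work so far,
closing the cycles of the grid, is reduced to the choice of a single cut.
\end{abstract}

\maketitle

\section{Introduction}

Tree-width measures how far a graph is from being a tree, and the grid
theorem of Robertson and Seymour \cite{GMV} explains what makes it large:
a graph of large tree-width has a large grid minor. Much of structural
and algorithmic graph theory rests on this fact, and a short proof of it
has long been available \cite{DJGT}.

For digraphs, Reed \cite{Reed} and Johnson, Robertson, Seymour and Thomas
\cite{JRST} introduced \emph{directed tree-width}. They conjectured that
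the role of the grid is now played by the \emph{cylindrical grid}, in
which concentric directed cycles are crossed by paths running alternately
outwards and inwards. The planar case was settled in \cite{JRSTplanar},
and the full conjecture by Kawarabayashi and Kreutzer \cite{KK}.

\begin{theorem}[directed grid theorem]\label{thm:main}
There is a computable function $f\colon\N\to\N$ such that, for all $k$,
the cylindrical grid of order $k$ is a butterfly minor of every digraph
whose directed tree-width is at least $f(k)$.
\end{theorem}

The proof in \cite{KK} builds on the solution of Younger's conjecture by
Reed, Robertson, Seymour and Thomas \cite{RRST}. Hatzel, Kreutzer, Milani
and Muzi \cite{HKMM1,HKMM2} found a more modular proof, with an elementary
bound. It occupies two papers and develops a theory of routing in temporal
digraphs, paths of order-linked sets, and paths and cycles of well-linked
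sets. A recent preprint of Campos, Ibiapina, Lopes, Nogueira and Sau
\cite{CILNS} gives a polynomial bound in the same framework, again by a
long argument.

The purpose of this paper is to prove Theorem~\ref{thm:main} in a few
pages, from textbook results alone. We do not improve the best known
bound on $f$.

\medskip
\noindent\textbf{Organisation and overview of the proof.}
Sections~\ref{sec:prelims} and~\ref{sec:dtw} contain definitions and
standard facts. After that we keep the three-part plan of \cite{KK}. In
Section~\ref{sec:web} we find a \emph{web}: two linkages $\PPP,\QQQ$ such
that each path of one meets each path of the other. In
Section~\ref{sec:acyclic} we turn a web into an acyclic grid, and in
Section~\ref{sec:cylinder} we obtain a cylindrical grid.

The main saving comes from the way the last two parts fit together. The
acyclic grid of Section~\ref{sec:acyclic} is always entered at the
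\emph{starts of $\QQQ$} and left at the \emph{ends of $\PPP$}. Now take a
minimal linkage from the exits of a very large acyclic grid back to its
entrances. If many of its paths avoid a small subgrid, we are done at
once. Otherwise we find diagonal paths of the grid and one cut which the
diagonals cross in one direction and the linkage in the other, such that
the two families form a web on each side. These two webs are disjoint. We
apply Section~\ref{sec:acyclic} again to one of them, and Menger's theorem
in the other closes the resulting grid. No fences, pseudo-fences, analysis
of jumps, or systems of well-linked sets are needed. A smaller saving is
made in Section~\ref{sec:web}, where one application of Ramsey's theorem
replaces the cleaning of path systems.

Many ingredients are borrowed. Minimal linkages, webs and the alternative
between splitting a path and ordering the intersections along it come from
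\cite{RRST,KK}. Asking whether a minimal linkage back to the entrances
avoids part of the structure is the approach of \cite[Section~6]{KK}. The
idea of building on one half of a web and returning through the other
underlies the $2$-horizontal webs of \cite{HKMM2}, which is the closest
earlier work. Further sources are named where they are used.

\section{Preliminaries}\label{sec:prelims}

We write $\N=\{1,2,\dots\}$ and $[n]=\{1,\dots,n\}$. For the theorems of
Ramsey and Menger see \cite{Diestel}.

\subsection{Background}

Digraphs are finite, and paths, walks and cycles are directed. A single
vertex counts as a path. Two subgraphs \emph{meet} if they share a vertex
and are \emph{disjoint} otherwise. We write $P=P^-eP^+$ if $P^-$ and $P^+$
are the parts of the path $P$ before and after its edge~$e$.

\begin{definition}[butterfly minor]
An edge is \emph{butterfly-contractible} if its tail has out-degree one or
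its head has in-degree one. A \emph{butterfly minor} of $G$ arises from a
subgraph of $G$ by repeatedly contracting such edges.
\end{definition}

\begin{remark}\label{rem:contract}
Let $z$ be a vertex of a path $P$. Suppose that the edges outside $E(P)$
enter $P$ only at or before $z$, and leave $P$ only at or after $z$. Then
$P$ can be butterfly-contracted to one vertex, since its vertices before
$z$ have out-degree one and those after $z$ have in-degree one.
\end{remark}

\begin{theorem}[Ramsey]
For all $l,c,t$ there is an $n$ such that every colouring of the
$l$-subsets of $[n]$ with $c$ colours is constant on the $l$-subsets of
some set of size $t$.
\end{theorem}

\begin{theorem}[Erd\H{o}s and Szekeres \cite{ES}]\label{thm:es}
Every sequence of $t^2$ distinct numbers has a monotone subsequence of
length $t$.
\end{theorem}

\subsection{Linkages, Minimal Linkages and Cuts}

A \emph{linkage} $\PPP$ is a set of disjoint paths, and $|\PPP|$ is its
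\emph{order}. We also use $\PPP$ for the union of these paths. The sets of
their first and last vertices are $\Start(\PPP)$ and $\End(\PPP)$. We call
$\PPP$ an \emph{$X$--$Y$ linkage} if $\Start(\PPP)\subseteq X$ and
$\End(\PPP)\subseteq Y$. A set $A$ is \emph{well-linked} if for any
$X,Y\subseteq A$ of equal size there is an $X$--$Y$ linkage of order
$|X|$. A set $X$ is \emph{weakly linked to} $Y$ if, for all $t$ and all
$X'\subseteq X$ and $Y'\subseteq Y$ of size $3t$, there is an $X'$--$Y'$
linkage of order $t$.

\begin{theorem}[Menger]
A digraph has an $X$--$Y$ linkage of order $t$ unless some set of fewer
than $t$ vertices meets every walk from $X$ to $Y$.
\end{theorem}

\begin{lemma}\label{lem:route}\leavevmode
\begin{enumerate}
\item Given $3t$ walks from $X$ to $Y$ with no vertex on more than three
of them, their union contains an $X$--$Y$ linkage of order $t$.
\item If $\PPP,\QQQ$ are linkages of order $t$ and every path of $\QQQ$
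meets every path of $\PPP$, then $\PPP\cup\QQQ$ contains a
$\Start(\QQQ)$--$\End(\PPP)$ linkage of order $t$.
\end{enumerate}
\end{lemma}
\begin{proof}
A set of fewer than $t$ vertices misses one of the walks in (1), and
misses a path of $\QQQ$ and a path of $\PPP$ in (2). Apply Menger's
theorem.
\end{proof}

\begin{definition}[minimal linkage]
Let $F$ be a subgraph of $G$. A linkage $\PPP$ is \emph{$F$-minimal} if,
for each edge $e\in E(\PPP)\setminus E(F)$, there is no
$\Start(\PPP)$--$\End(\PPP)$ linkage of order $|\PPP|$ in
$(F\cup\PPP)-e$.
\end{definition}

Any linkage $\PPP$ can be \emph{made $F$-minimal}: among the linkages in
$F\cup\PPP$ with the same start set and end set, take one with fewest
edges outside $F$. Minimality is used only through the following form of
\cite[Lemma~2.15]{KK}.

\begin{lemma}\label{lem:cut}
Let $\PPP$ be $F$-minimal, and let $P=P^-eP^+\in\PPP$ with $e\notin E(F)$.
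Then there are vertex sets $L$ and $S$, with $|S|=|\PPP|$, such that
\begin{enumerate}
\item every edge of $F\cup\PPP$ that leaves $L$ has its head in $S$, and
\item $L$ meets each path of $\PPP$ in an initial segment, possibly empty,
and for $P$ this segment is $P^-$.
\end{enumerate}
\end{lemma}
\begin{proof}
By Menger's theorem, a set $S_0$ of at most $|\PPP|-1$ vertices separates
$\Start(\PPP)$ from $\End(\PPP)$ in $(F\cup\PPP)-e$. It must consist of
one vertex from each path of $\PPP$ other than $P$. Let $L$ be the set of
vertices reachable from $\Start(\PPP)\setminus S_0$ in
$(F\cup\PPP)-e-S_0$, and let $S$ be $S_0$ together with the head of $e$.
Then (1) holds. On each path of $\PPP$, the vertices before $S_0$ or $e$
are in $L$. Those after it are not, as otherwise $L$ would meet
$\End(\PPP)$.
\end{proof}

We call $(L,S)$ a \emph{cut at $e$}.

\section{Directed Tree-Width}\label{sec:dtw}

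We use the definitions of \cite{KK}.

\begin{definition}[directed tree-width]
A \emph{directed tree decomposition} of $G$ consists of a rooted tree $T$,
a partition of $V(G)$ into possibly empty \emph{bags} $\beta(t)$,
$t\in V(T)$, and \emph{guards} $\gamma(e)\subseteq V(G)$, $e\in E(T)$. For
each $e\in E(T)$, no closed walk of $G-\gamma(e)$ may meet both the union
of the bags below $e$ and its complement. The \emph{width} is the maximum
over $t\in V(T)$ of $|\beta(t)\cup\bigcup_{e\ni t}\gamma(e)|-1$. The
\emph{directed tree-width} of $G$ is the minimum width of such a
decomposition.
\end{definition}

\begin{definition}[cylindrical grid]
The \emph{cylindrical grid} $G_k$ of order $k$ is the union of disjoint
cycles $C_1,\dots,C_k$ of length $2k$ and disjoint paths
$P_1,\dots,P_{2k}$ with $k$ vertices each. Every cycle meets
$P_1,\dots,P_{2k}$ in this cyclic order. The path $P_i$ meets
$C_1,\dots,C_k$ in this order if $i$ is odd, and in the opposite order if
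$i$ is even.
\end{definition}

\begin{definition}[bramble]
A \emph{bramble} is a set of strongly connected subgraphs any two of which
meet. Its \emph{order} is the least size of a vertex set meeting all its
members.
\end{definition}

Large directed tree-width forces a bramble of large order. This is well
known, also for the original, slightly stricter notion of decomposition
\cite{JRST,Reed}. We include the usual argument.

\begin{lemma}\label{lem:bramble}
If $G$ has no bramble of order greater than $w$, then its directed
tree-width is at most $3w$.
\end{lemma}
\begin{proof}
For a set $W$ of at most $2w+1$ vertices, the strongly connected subgraphs
with more than $w$ vertices in $W$ form a bramble. So there is a set
$S(W)$ of size at most $w$ such that each strong component of $G-S(W)$ has
at most $w$ vertices in~$W$.

We build the tree downwards. Each non-root node $t$ is created together
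with the guard $Z$ of the edge above it, where $|Z|\le 2w$, and a strong
component $C$ of $G-Z$, whose vertices will fill the bags at and below
$t$. The root has an empty bag and one child, with $Z=\emptyset$, for each
strong component of $G$.

Given $t,Z,C$, choose $v\in V(C)$ and put $W:=Z\cup\{v\}$, $S:=S(W)$ and
$\beta(t):=V(C)\cap(W\cup S)$. Each strong component $C'$ of
$C-(W\cup S)$ is one of $G-(W\cup S)$, and lies in a strong component $D$
of $G-S$. Hence it is a strong component of $G-Z'$, where
$Z':=S\cup(W\cap V(D))$ has size at most $2w$. Give $t$ a child for each
such pair $Z',C'$. The process ends because $v\notin V(C')$. The bag and
the guards at $t$ lie in $W\cup S$, which has at most $3w+1$ elements.
\end{proof}

\section{Getting a Web}\label{sec:web}

In this section we pass from a bramble to a web. The web retains a trace
of minimality, which is a relaxed form of the linkedness of
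\cite[Definition~5.13]{KK}.

\begin{definition}[web]
A \emph{$(p,q)$-web} is a pair $(\PPP,\QQQ)$ of linkages of orders $p$ and
$q$ such that every path of $\PPP$ meets every path of $\QQQ$. It is
\emph{weakly linked} if $\End(\PPP)$ is weakly linked to $\Start(\QQQ)$ in
the ambient digraph. It is \emph{$c$-tame} if there is an acyclic digraph
$F$ containing $\QQQ$ such that, whenever $P=P^-eP^+\in\PPP$ and
$e\notin E(F)$, at most $c$ paths of $\QQQ$ have a subpath from $P^-$
to~$P^+$.
\end{definition}

\begin{remark}\label{rem:tame}
Let $F$ be acyclic. If $\QQQ$ lies in $F$, and $\PPP$ consists of subpaths
of the paths of an $F$-minimal linkage of order $c$, then the web
$(\PPP,\QQQ)$ is $c$-tame. Indeed, if $(L,S)$ is a cut at $e$, then every
path of $F$ from $P^-$ to $P^+$ meets $S$.
\end{remark}

\begin{theorem}\label{thm:web}
For all $k,p\in\N$ and every function $q\colon\N\to\N$ there is a $b$ such
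that every digraph $G$ with a bramble of order at least $b$ contains $G_k$
as a butterfly minor or, for some $c$, a weakly linked $c$-tame
$(p,q(c))$-web.
\end{theorem}

We begin as in \cite[Lemmas~4.3 and~4.4]{KK}, which go back to Reed and
Wood \cite{RW}.

\begin{lemma}\label{lem:path}
If $G$ has a bramble $\BBB$ of order at least $(r+1)^2$, then some path
$H$ of $G$ contains a well-linked set of size $r$.
\end{lemma}
\begin{proof}
Let $H$ be a longest path such that some $B\in\BBB$ meets $H$ exactly in
its last vertex. Then $H$ meets every $B'\in\BBB$, for otherwise we could
extend it inside $B$ until it first reaches $B'$.

For a subpath $P$ of $H$, let $\mu(P)$ be the order of the bramble formed
by the members of $\BBB$ that meet $P$. The function $\mu$ is subadditive,
is at most $1$ on single vertices, and has $\mu(H)\ge(r+1)^2$. So we can
greedily cut an initial part of $H$ into consecutive disjoint pieces
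$H_0,a_1,H_1,\dots,a_r,H_r$, where each $a_i$ is a vertex and each $H_i$
is a path with $\mu(H_i)=r$.

Let $X,Y\subseteq\{a_1,\dots,a_r\}$ and let $S$ be a vertex set with
$|S|<|X|=|Y|$. Then $S$ misses a path $a_iH_i$ with $a_i\in X$ and a path
$H_{j-1}a_j$ with $a_j\in Y$. As $|S|<r$, it also misses a member of
$\BBB$ that meets $H_i$ and one that meets $H_{j-1}$. These four subgraphs
contain a walk from $a_i$ to $a_j$. By Menger's theorem,
$\{a_1,\dots,a_r\}$ is well-linked.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:web}]
By Lemma~\ref{lem:path} we may take a path $H$ containing a well-linked
set $A$ that is as large as we wish in terms of $k,p,q$. Suppose that $G$
has no web of the required kind.

Call a vertex set \emph{anchored} if its vertices lie on distinct paths of
some $A$--$A$ linkage. The set $A$ is anchored, and so are subsets of
anchored sets. Any anchored set is weakly linked to any other. Indeed,
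given anchored sets $X,Y$ of size $3t$, there are an $X$--$A$ linkage and
an $A$--$Y$ linkage of order $3t$. Join them by a third linkage, using
that $A$ is well-linked, and apply Lemma~\ref{lem:route}(1).

Call a path \emph{heavy} for a linkage if it meets at least $p$ of its
paths, and put $g(c):=c^pq(c)$.

\begin{claim}\label{cl:heavy}
Let $F\subseteq G$ be acyclic, let $\QQQ$ be a linkage in $F$, and let
$\PPP$ be an $F$-minimal linkage of order $c$. If $\Start(\QQQ)$ and
$\End(\PPP)$ are anchored, then fewer than $g(c)$ paths of $\QQQ$ are
heavy for $\PPP$.
\end{claim}

Otherwise $q(c)$ paths of $\QQQ$ would all meet the same $p$ paths of
$\PPP$. This web is weakly linked, and it is $c$-tame by
Remark~\ref{rem:tame}, contrary to our assumption.

Call a linkage \emph{anchored} if its start set and its end set are both
anchored. Put $\ell_1:=1$ and $\ell_m:=m\cdot g(\ell_{m-1}+p)$ for $m>1$.
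The next claim is the greedy selection from \cite[Lemma~4.8]{KK}.

\begin{claim}\label{cl:select}
If $\LLL_1,\dots,\LLL_m$ are anchored linkages of order at least $\ell_m$,
then their union contains disjoint paths $L_1,\dots,L_m$ such that $L_i$
runs from $\Start(\LLL_i)$ to $\End(\LLL_i)$.
\end{claim}

This is trivial for $m=1$. For $m>1$, reduce each of
$\LLL_1,\dots,\LLL_{m-1}$ to order $\ell_{m-1}+p$ and then make it
$\LLL_m$-minimal. By Claim~\ref{cl:heavy}, some path $L_m\in\LLL_m$ is
heavy for none of them. Discard from them the paths that meet $L_m$ and
apply induction to what remains. This proves the claim.

Let $K$ be the number of edges of $G_k$.

\begin{claim}\label{cl:zones}
Some subpath of $H$ can be cut into consecutive disjoint paths
$Z_1,\dots,Z_{2K}$, called \emph{zones}, such that for all $a\ne a'$ there
is an anchored linkage of order $\ell_K$ from $Z_a$ to $Z_{a'}$ whose
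paths have no inner vertex in any zone.
\end{claim}

Put $\ell:=\ell_K+2Kp$ and divide $A$, in its order along $H$, into sets
$A_1,\dots,A_n$ of size $\ell$, where $n$ is large. For $i\ne j$ fix an
$H$-minimal $A_i$--$A_j$ linkage $\LLL(i,j)$ of order $\ell$. For $s<t$
let $H[s,t)$ be the subpath of $H$ that starts at the first vertex of
$A_s$ and ends just before the first vertex of $A_t$. Call a quadruple
$(i,j,s,t)$ of distinct indices \emph{bad} if $s<t$, neither $i$ nor $j$
lies between $s$ and $t$, and $H[s,t)$ is heavy for $\LLL(i,j)$.

By Ramsey's theorem for $4$-subsets, there is a set $I\subseteq[n]$ of
size $6g(\ell)+4K+2$ within which badness depends only on the relative
order of $i,j,s,t$. Suppose that $I$ contains a bad quadruple. We may move
$i$ and $j$, keeping their order, so that they divide the rest of $I$ into
three runs of at least $2g(\ell)$ elements each. In one of these runs all
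pairs $s<t$ make $(i,j,s,t)$ bad. This gives $g(\ell)$ disjoint subpaths
of $H$ that start in $A$ and are heavy for $\LLL(i,j)$, contrary to
Claim~\ref{cl:heavy}.

So $I$ contains no bad quadruple. Choose
$s_0<i_1<s_1<\dots<i_{2K}<s_{2K}$ in $I$ and put $Z_a:=H[s_{a-1},s_a)$, so
that $Z_a$ contains $A_{i_a}$. Each zone other than $Z_a$ and $Z_{a'}$
meets fewer than $p$ paths of $\LLL(i_a,i_{a'})$. Hence $\ell_K$ of these
paths avoid all such zones. Replace each of them by a shortest subpath
from $Z_a$ to $Z_{a'}$. The resulting linkage is anchored, and the claim
follows.

Now allot to each vertex $v$ of $G_k$ a run of consecutive zones: first
one for each edge entering $v$, then one for each edge leaving $v$. Let
$H_v$ be the subpath of $H$ spanned by this run. For each edge $e$ of
$G_k$, take the linkage of Claim~\ref{cl:zones} from the zone of $e$ at
its tail to the zone of $e$ at its head. Claim~\ref{cl:select} gives
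disjoint paths $L_e$ between the same pairs of zones. They have no inner
vertex in a zone, because in the union of the $K$ linkages every vertex of
a zone is a source or a sink. By Remark~\ref{rem:contract}, in the union
of all $H_v$ and $L_e$ we can contract each $H_v$ to a vertex and each
$L_e$ to an edge. The result is $G_k$.
\end{proof}

\section{From Webs to Acyclic Grids}\label{sec:acyclic}

\begin{definition}[acyclic grid]
An \emph{acyclic $n$-grid} is the union of disjoint paths $X_1,\dots,X_n$,
its \emph{rows}, and disjoint paths $Y_1,\dots,Y_n$, its \emph{columns},
with the following properties. Each $X_i\cap Y_j$ is a non-empty path,
called a \emph{cell}. The cells occur on each row in order of increasing
$j$, and on each column in order of increasing $i$. The first vertices of
the rows are the \emph{entrances}, and the last vertices of the columns
are the \emph{exits}.
\end{definition}

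We picture the rows as running to the right and the columns as running
down. Every walk in the grid then moves only right and down; in particular
the grid has no cycle. The aim of this section is the following theorem.
It is important that $p$ does not depend on $c$.

\begin{theorem}\label{thm:acyclic}
For every $n$ there are $p\in\N$ and $q\colon\N\to\N$ such that, for all
$c$, every $c$-tame $(p,q(c))$-web $(\PPP,\QQQ)$ contains an acyclic
$n$-grid with entrances in $\Start(\QQQ)$ and exits in $\End(\PPP)$.
\end{theorem}

We first treat a special case. A web $(\PPP,\QQQ)$ is \emph{ordered} if
$\QQQ$ can be listed as $Q_1,Q_2,\dots$ so that, on each $P\in\PPP$, all
vertices of $Q_i$ precede all vertices of $Q_j$ whenever $i<j$. The next
two lemmas do the work of \cite[Lemma~5.19]{KK}. Routing along a walk, one
step at a time, is the temporal viewpoint of \cite{HKMM1}.

\begin{lemma}\label{lem:walk}
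Let $W$ be a walk that starts at $r$ and visits at least $n!$ distinct
vertices. Then there is a walk from $r$, using only edges of $W$, on which
at least $n$ vertices occur exactly once.
\end{lemma}
\begin{proof}
We use induction on $n$, the case $n=1$ being trivial. Deleting all
occurrences of $r$ breaks $W$ into walks, which we call \emph{excursions}.
If one of them visits at least $(n-1)!$ vertices, apply induction to it
and put $r$ in front of the result.

Otherwise take a minimal set of excursions covering $V(W)\setminus\{r\}$.
It has at least $n$ members, since $(n-1)((n-1)!-1)<n!-1$. By minimality,
each member has a vertex that lies in no other. Shortcut the member from
the first to the last occurrence of this vertex. Now concatenate the
shortened excursions in their original order, with $r$ in front of each.
\end{proof}

\begin{lemma}\label{lem:ordered}
For every $n$ there is an $h(n)$ such that every ordered $(n!,h(n))$-web
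$(\PPP,\QQQ)$ contains an acyclic $n$-grid whose columns are members of
$\PPP$ and whose entrances lie in $\Start(\QQQ)$.
\end{lemma}
\begin{proof}
A \emph{rung} of $Q\in\QQQ$ is a subpath that joins two distinct paths of
$\PPP$ and has no inner vertex on $\PPP$. Let $T_Q$ be the digraph with
vertex set $\PPP$ that has an edge $(P,P')$ whenever $Q$ has a rung from
$P$ to $P'$. Let $r_Q$ be the first path of $\PPP$ that $Q$ meets. Then
$Q$ traces a walk from $r_Q$ through all vertices of $T_Q$.

The number of possible pairs $(T_Q,r_Q)$ depends only on $n$. So, for
large $h(n)$, we can keep $n^2\cdot n!$ paths $Q$ with the same pair
$(T,r)$. By Lemma~\ref{lem:walk}, $T$ has a walk $r=P_1,P_2,\dots,P_d$ on
which some $n$ members of $\PPP$ occur exactly once. These will be the
columns. A shortest such walk is a concatenation of at most $n$ paths of
$T$, so we may assume $d\le n\cdot n!$.

From the paths we kept, take $n$ successive batches of $d$ paths. A batch
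$Q_1,\dots,Q_d$ yields a row as follows. Follow $Q_1$ from its start until
it reaches $P_1$. Then, for $i=2,\dots,d$, move forward along $P_{i-1}$ to
a rung of $Q_i$ from $P_{i-1}$ to $P_i$, and traverse that rung. Since the
web is ordered, this is possible and gives a path. For the same reason,
the rows are disjoint and occur on each path of $\PPP$ in the order of
their batches. Each row meets each column in a single subpath, and it
meets the columns in their order on the walk.
\end{proof}

For the general case we cut each path of $\QQQ$ according to when it first
meets the paths of $\PPP$. This is related to the use of omitted paths in
\cite[Section~6.4]{KK}.

\begin{proof}[Proof of Theorem~\ref{thm:acyclic}]
Put $\ell:=h(2n)$, $p:=2(\ell+1)\,n!$ and
\[
q_0:=h(n)+3^\ell\bigl((2n)!+c\ell\bigr).
\]
Let $q(c)$ be sufficiently large in terms of $p$ and $q_0$, and let $F$
witness that the web is $c$-tame.

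By the pigeonhole principle we may assume that all $Q\in\QQQ$ make their
first visits to the paths of $\PPP$ in the same order. Divide $\PPP$, in
this order, into groups $\PPP_1,\dots,\PPP_{\ell+1}$ of size $2\cdot n!$.
Cut each $Q$ just before its first vertex on $\PPP_t$, for
$t=2,\dots,\ell+1$, into disjoint pieces $Q^1,\dots,Q^{\ell+1}$. Then
\begin{equation}\label{eq:pieces}
\text{$Q^t$ meets every path of $\PPP_t$ and no path of a later group.}
\end{equation}
Write $Q^{\le t}$ for the initial segment of $Q$ that ends with $Q^t$. For
$P\in\PPP_t$, let $I(P,Q)$ be the shortest subpath of $P$ that contains
$P\cap Q^t$.

Enumerate $\QQQ$. Colour each pair $Q,Q'$, with $Q$ listed first, by
recording for every $P\in\PPP$ whether $I(P,Q)$ lies before $I(P,Q')$,
lies after it, or meets it. By Ramsey's theorem we may reduce $\QQQ$ to
$q_0$ paths all of whose pairs have the same colour. Accordingly, each
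$P\in\PPP$ is \emph{increasing}, \emph{decreasing} or \emph{overlapping}.

\smallskip
\noindent\textit{Case 1: for some $t\le\ell$, no path of $\PPP_t$ is
overlapping.}
Then $n!$ paths of $\PPP_t$ are all increasing or all decreasing. By
\eqref{eq:pieces} they form an ordered web with the paths $Q^{\le t}$, and
Lemma~\ref{lem:ordered} gives the required grid.

\smallskip
\noindent\textit{Case 2: for each $t\le\ell$, some path of $\PPP_t$ is
overlapping.}
For $t=1,\dots,\ell$ in turn, we take an overlapping $P\in\PPP_t$, shrink
$\QQQ$, and find a subpath $C_t$ of $P$ such that
\begin{equation}\label{eq:connector}
\text{$C_t$ meets every remaining $Q\in\QQQ$, and does so only in $Q^t$.}
\end{equation}
By \eqref{eq:pieces}, the pieces before $Q^t$ avoid $P$ in any case.

The subpaths $I(P,Q)$ meet pairwise, so they have a common vertex $z$. Let
$M$ be the maximal subpath of $P$ that contains $z$ and has all its edges
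in $F$. Each $I(P,Q)$ lies in $M$, or contains the edge of $P$ just before
$M$, or contains the edge just after $M$. Keep at least a third of $\QQQ$
so that the same alternative holds throughout.
\begin{itemize}
\item Suppose that all $I(P,Q)$ contain an edge $e\notin E(F)$, and write
$P=P^-eP^+$. Each $Q^t$ meets both $P^-$ and $P^+$. Discard the at most
$c$ paths $Q$ that have a subpath from $P^-$ to $P^+$. The others avoid
$P^+$ after $Q^t$, so $C_t:=P^+$ satisfies \eqref{eq:connector}.
\item Suppose that all $I(P,Q)$ lie in $M$. Let $C_t$ be the initial
segment of $M$ ending at $z$. It contains the first vertex of $I(P,Q)$,
which is on $Q^t$. From each vertex of $C_t$ there is a path in $F$ to the
last vertex of $I(P,Q)$, which is also on $Q^t$. As $F$ is acyclic and
contains $Q$, no later piece of $Q$ meets $C_t$.
\end{itemize}
After the $\ell$ rounds, at least $q_0/3^\ell-c\ell\ge(2n)!$ paths remain.

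By \eqref{eq:connector}, the disjoint paths $C_1,\dots,C_\ell$ occur in
this order on each $Q^{\le\ell}$. Apply Lemma~\ref{lem:ordered} with
$(2n)!$ of the paths $Q^{\le\ell}$ as the first linkage and
$C_1,\dots,C_\ell$ as the second, and then interchange rows and columns.
We obtain an acyclic $2n$-grid with columns $Y_1,\dots,Y_{2n}$ whose rows
$X_1,\dots,X_{2n}$ are paths $Q^{\le\ell}$.

It remains to correct the exits. For $j\in[n]$, let $Y'_j$ follow $Y_j$
down to the row $X_{2n+1-j}$ and then follow that row to its end. The
paths $Y'_1,\dots,Y'_n$ are disjoint and form an acyclic $n$-grid with
$X_1,\dots,X_n$. They end just before $n$ of the pieces $Q^{\ell+1}$. By
\eqref{eq:pieces} and \eqref{eq:connector}, these pieces and the paths of
$\PPP_{\ell+1}$ are disjoint from the grid. By Lemma~\ref{lem:route}(2),
their union contains a linkage of order $n$ from the starts of these
pieces to $\End(\PPP_{\ell+1})$. Extending the columns $Y'_j$ along this
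linkage gives the required grid.
\end{proof}

\section{From Acyclic Grids to Cylindrical Grids}\label{sec:cylinder}

The last part of the proof is the following theorem.

\begin{theorem}\label{thm:cylinder}
For every $k$ there is an $N$ with the following property. If $G$ contains
an acyclic $N$-grid whose set of exits is weakly linked to its set of
entrances, then $G_k$ is a butterfly minor of $G$.
\end{theorem}

\subsection{Back-linkages which avoid the grid}

A \emph{back-linkage} of an acyclic grid is a linkage from exits to
entrances. It is \emph{clean} if its paths have no inner vertex in the
grid. The clean case is handled by the monotone selection and the
staircases of \cite[(3.3) and (4.7)]{RRST}; see also \cite[Lemma~6.3]{KK}.

\begin{lemma}\label{lem:close}
For every $k$ there is an $n$ such that the union of an acyclic grid and a
clean back-linkage of order $n$ has $G_k$ as a butterfly minor.
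\end{lemma}
\begin{proof}
Put $m:=k(2k+1)$, $d:=m+2k$ and $n:=4d^2$. By Theorem~\ref{thm:es}, some
$2d$ paths of the back-linkage match their columns to their rows
monotonically. Keep only these paths, columns and rows. Number the columns
from the left and, in this proof, the rows from the bottom. Delete loose
ends, contract the cells to vertices and contract the paths between them
to edges. This gives the digraph on $[2d]^2$ with edges
\[
(x,y)\to(x+1,y),\qquad (x,y+1)\to(x,y),\qquad (x,1)\to(1,\pi(x)),
\]
where $\pi$ is the identity or the reversal $x\mapsto x':=2d+1-x$. (A path
from $(1,1)$ to itself will not be needed and is ignored.)

If $\pi$ is the reversal, consider for $x\in[d]$ the path that goes from
$(x,1)$ to $(1,x')$, right to $(x',x')$, down to $(x',1)$, and from there
to $(1,x)$. The interiors of these paths are disjoint from each other and
from $[d]^2$. After contracting them to edges, we have in both cases the
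grid on $[d]^2$ with the edges $(x,1)\to(1,x)$ for $2\le x\le d$.

For $t=m+1,m+3,\dots,m+2k-1$, the vertices with $x+y\in\{t,t+1\}$ form a
staircase
\[
(1,t)\to(1,t-1)\to(2,t-1)\to\dots\to(t-1,1)\to(t,1),
\]
which the edge $(t,1)\to(1,t)$ closes to a cycle. These $k$ cycles
partition the band $m<x+y\le d$. For $j\in[k]$ put $x_j:=j(2k+1)$. Let
$P_{2j-1}$ be the part of row $d+1-x_j$ in the band, and let $P_{2j}$ be
the part of column $x_j$ in the band. Then $x$ ranges from $x_j-2k$ to
$x_j-1$ on $P_{2j-1}$, and $x=x_j$ on $P_{2j}$. So $P_1,\dots,P_{2k}$ are
disjoint and occur in this order on every staircase. Each of them meets
each staircase in exactly one edge. Those of odd index cross the
staircases with $t$ increasing, and the others with $t$ decreasing. In the
union of the cycles and these paths, contracting the shared edges gives a
subdivision of $G_k$.
\end{proof}

\subsection{Constructing a Cylindrical Grid}

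\begin{proof}[Proof of Theorem~\ref{thm:cylinder}]
Let $n$ be given by Lemma~\ref{lem:close}, and let $p$ and $q$ be given by
Theorem~\ref{thm:acyclic} for this $n$. It suffices to find an acyclic
grid with a clean back-linkage of order $n$. Put
\begin{gather*}
s:=3n,\qquad r:=p+2ps,\qquad q':=q(r)+3r+1,\\
J:=2^rq',\qquad M:=2J+2p,\qquad N:=Ms+6r.
\end{gather*}

Let $F$ be the given $N$-grid. By assumption there is a linkage $\RRR$ of
order $r$ from exits of the last $3r$ columns to entrances of the first
$3r$ rows. We make it $F$-minimal.

Leaving a margin of $3r$ on all four sides, divide the rows into $M$
groups of $s$ consecutive rows, numbered from the top, and the columns
likewise, numbered from the left. The \emph{block} $(a,b)$ is the acyclic
$s$-grid formed by the $a$th group of rows and the $b$th group of columns,
with each row and column trimmed to run from its first to its last cell in
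the block.

\smallskip
\noindent\textit{Step 1. Avoided blocks.}
Suppose that $s$ paths of $\RRR$ avoid a block $B$. Extend each of them to
a walk from an exit of $B$ to an entrance of $B$, as follows. From the
exit go down to a row below $B$, right to the column at whose end the path
of $\RRR$ starts, and down to that end. Follow the path of $\RRR$. Then go
right to a column on the left of $B$, down to a row of $B$, and right to
the entrance of $B$ on that row.

The margins allow us to do this so that no row or column is used by two of
the walks. Every vertex lies on at most one row, one column and one path
of $\RRR$, and hence on at most three walks. The walks meet $B$ only at
their ends. So Lemma~\ref{lem:route}(1) gives a back-linkage of $B$ of
order $n$, which is clean if its paths are chosen as short as possible.

We may therefore assume that every block is avoided by fewer than $s$
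paths of~$\RRR$.

\smallskip
\noindent\textit{Step 2. Diagonal paths.}
For $j\in[J]$, the \emph{$j$th diagonal} is the sequence of blocks
\[
(t+j,\ t+J-j),\qquad t=1,\dots,J+2p.
\]
At least $r-2ps=p$ paths of $\RRR$ meet all of its first $p$ and all of
its last $p$ blocks. By the choice of $J$, the same paths $R_1,\dots,R_p$
do this for $q'$ values of $j$. From now on we consider only these values.

Every vertex of a block $(a,b)$ can reach every vertex of the block
$(a+1,b+1)$ in $F$, by way of the block $(a,b+1)$. So there is a path
$Q_j$ in $F$ along the $j$th diagonal that visits $R_p,\dots,R_1$ in the
first $p$ blocks and $R_1,\dots,R_p$ in the last $p$ blocks, one in each
block. The paths $Q_j$ are disjoint, because $Q_j$ stays within the blocks
$(a,b)$ with $a-b+J\in\{2j-1,2j\}$ and the pieces of rows and columns that
join adjacent such blocks.

Let $u_j$ and $v_j$ be the chosen vertices of $R_1$ on $Q_j$, in the
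blocks with $t=p$ and $t=p+J+1$ respectively. They have two properties.
\begin{enumerate}
\item[(a)] For $i\ne j$, there is no path in $F$ from $u_i$ to $u_j$.
\item[(b)] From any $r+1$ of the vertices $u_i$ to any $r+1$ of the
vertices $v_j$ there is a linkage of order $r+1$ in $F$.
\end{enumerate}
Property (a) holds because the block of $u_j$ is strictly above, or
strictly to the left of, the block of $u_i$. For (b), go from each $u_i$
within its block to a row, and follow that row to its end. Reach each
$v_j$ by following a column from its start down to the block of $v_j$, and
continuing within that block. Each of these two families is a linkage.
Every path of the first meets every path of the second, since the block of
$u_i$ is strictly above and strictly to the left of the block of $v_j$ for
all $i,j$. Now apply Lemma~\ref{lem:route}(2).

\smallskip
\noindent\textit{Step 3. The cut.}
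By (a), the path $R_1$ has an edge outside $F$ between any two of the
vertices $u_j$. Choose such an edge $e$ with exactly $r+1$ of these
vertices before it, and let $(L,S)$ be a cut at $e$, as in
Lemma~\ref{lem:cut}.

Exactly $r+1$ of the $u_j$ lie in $L$. Every path of $F$ that leaves $L$
meets $S$, and $|S|=r$. Hence, by (b), at most $r$ of the $v_j$ lie
outside $L$. Also, at most $r$ of the $Q_j$ meet $S$. So we can keep
$q'-(3r+1)=q(r)$ indices $j$ for which
\[
u_j\notin L,\qquad v_j\in L,\qquad V(Q_j)\cap S=\emptyset.
\]

Such a path $Q_j$ cannot leave $L$. It therefore consists of an initial
segment $Q_j^{\Out}$ outside $L$, which contains $u_j$, then one edge, and
then a final segment $Q_j^{\In}$ inside $L$, which contains $v_j$. By the
construction of $Q_j$, both segments meet all of $R_1,\dots,R_p$. By
Lemma~\ref{lem:cut}(2), each of these paths $R_i$ crosses the other way:
it consists of an initial segment $R_i^{\In}$ inside $L$, one edge, and a
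final segment $R_i^{\Out}$ outside $L$. Thus, for all $i$ and $j$,
\[
R_i^{\In}\text{ meets }Q_j^{\In}
\qquad\text{and}\qquad
R_i^{\Out}\text{ meets }Q_j^{\Out}.
\]

The paths $R_i^{\In}$ and $Q_j^{\In}$ form a $(p,q(r))$-web, which is
$r$-tame by Remark~\ref{rem:tame}. Theorem~\ref{thm:acyclic} gives an
acyclic $n$-grid inside $L$ whose exits are the last vertices of $n$ paths
$R_i^{\In}$ and whose entrances are the first vertices of $n$ paths
$Q_j^{\In}$. For these $i$ and $j$, Lemma~\ref{lem:route}(2) gives a
linkage of order $n$ outside $L$ from the first vertices of the
$R_i^{\Out}$ to the last vertices of the $Q_j^{\Out}$. Adding the edges on
which the $R_i$ leave $L$ and the $Q_j$ enter $L$, we obtain a clean
back-linkage of order $n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Given $k$, take $N$ from Theorem~\ref{thm:cylinder}. Take $p$ and $q$ from
Theorem~\ref{thm:acyclic} with $n=N$, and then $b$ from
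Theorem~\ref{thm:web}. All of these are computable. Put $f(k):=3b$.

A digraph of directed tree-width at least $f(k)$ has a bramble of order at
least $b$, by Lemma~\ref{lem:bramble}. So it contains $G_k$ as a butterfly
minor or, for some $c$, a weakly linked $c$-tame $(p,q(c))$-web. In the
second case the web contains an acyclic $N$-grid whose exits are weakly
linked to its entrances, and Theorem~\ref{thm:cylinder} applies.
\end{proof}

\section{Conclusion}

We have derived the directed grid theorem by using one statement about
webs, Theorem~\ref{thm:acyclic}, twice: first to find an acyclic grid, and
then to find one that lies on one side of a cut.

We chose constants for convenience, but a small change makes $f$
elementary. In a sequence of $x^3$ subpaths of a path, label each term
with the lengths of the longest increasing and the longest decreasing
subsequence of disjoint subpaths that end with it. Terms with equal labels
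meet, so some $x$ terms are increasing, decreasing or pairwise
overlapping. Doing this for each $P\in\PPP$ in turn replaces Ramsey's
theorem in the proof of Theorem~\ref{thm:acyclic} and gives
$q(c)=p!\,q_0^{3^p}$, a polynomial in $c$. The recursion for $\ell_K$ in
Section~\ref{sec:web} then iterates a polynomial, and the remaining
constants arise from a fixed number of elementary operations.

This is still far from the polynomial bound of \cite{CILNS}. It would be
interesting to know whether a polynomial bound has a proof of comparable
length to the one given here.

\end{document}
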